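# Optimal convergence of the pressure for the Stokes equations in randomly perforated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady Stokes equations in a bounded domain of $\mathbb R^d$, $d\ge3$, perforated by random and possibly overlapping balls of critical size. For Poisson centres and radii with more than $d-2$ moments, Giunti and Höfer proved that the pressure converges weakly in $L^q$, $q<\frac d{d-1}$, once it is modified in a boundary layer and on a set of vanishing capacity. We prove weak convergence in $L^2$, with no boundary layer, for every stationary ergodic process whose radii have a finite $(d-2)$-th moment. We also identify the pressure up to an error that vanishes strongly in $L^2$, which shows that the exponent $2$ is optimal. For Poisson holes in three dimensions, the unmodified pressure converges in probability, whereas almost sure convergence requires a modification.

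## 1. Introduction

This paper is about the pressure in the no-slip Stokes problem
$$
-\Delta u_\varepsilon+\nabla p_\varepsilon=f,\quad \operatorname{div}u_\varepsilon=0\ \text{ in }D^\varepsilon,\qquad u_\varepsilon=0\ \text{ on }\partial D^\varepsilon. \tag{1.1}
$$
The fluid occupies a bounded domain $D\subset\mathbb R^d$, $d\geq3$, outside a random set of holes:
$$
D^\varepsilon=D\setminus H^\varepsilon,\qquad H^\varepsilon=\bigcup_{z_i\in\Phi\cap\frac1\varepsilon D}\overline B_{\varepsilon^{d/(d-2)}\rho_i}(\varepsilon z_i). \tag{1.2}
$$
Suppose that $\Phi$ is a Poisson process of intensity $\lambda$ and that the $\rho_i$ are i.i.d. with $\langle\rho^{d-2+\beta}\rangle<\infty$ for some $\beta>0$. Giunti and Höfer [11] showed that $u_\varepsilon$ then converges almost surely to the solution of the Brinkman equations
$$
-\Delta u_{\mathsf h}+\mu u_{\mathsf h}+\nabla p_{\mathsf h}=f,\quad \operatorname{div}u_{\mathsf h}=0\ \text{ in }D,\qquad u_{\mathsf h}=0\ \text{ on }\partial D, \tag{1.3}
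$$
where $\mu=C_d\lambda\langle\rho^{d-2}\rangle$ and $C_d=\frac{d(d-2)}{d-1}|\mathbb S^{d-1}|$. In [12] they treated the pressure. They discard a boundary layer and a set $E^\varepsilon\supset H^\varepsilon$ with $\operatorname{Cap}(E^\varepsilon\setminus H^\varepsilon)\to0$, and obtain weak convergence to $p_{\mathsf h}$ in $L^q$ for $q<\frac d{d-1}$.

More is known when the holes do not overlap. For periodic holes, Allaire [2] proved weak $L^2$ convergence of an extension of the pressure and constructed correctors, adapting the method of Cioranescu and Murat [7]. For Poisson holes in $\mathbb R^3$ kept away from $\partial D$, Bella and Oschmann [4] constructed a uniformly bounded Bogovskii operator on $L^q$. At the critical size their result requires $q<2$ and more than three moments. For the Poisson equation, which has no pressure, the condition $\langle\rho^{d-2}\rangle<\infty$ suffices [13]; see [15] for other shapes and for correctors.

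We improve the theorem of [12] as follows.

- The pressure converges weakly in $L^2(D)$, and strongly in $L^q(D)$ for all $q<2$. No boundary layer is removed.
- We allow $\beta=0$ and an arbitrary stationary ergodic marked process.
- We prove a strong corrector result. It gives the exact loss of compactness in $L^2$, namely $\frac\mu{d-1}\int|u_{\mathsf h}|^2$.
- For Poisson holes in $\mathbb R^3$, one may take $E^\varepsilon=H^\varepsilon$ if convergence is understood in probability.

The obstacle to such results is that overlapping balls form cusps and narrow passages, so that the divergence has no uniformly bounded right inverse on $D^\varepsilon$. In [12] the clusters are sorted into finitely many size classes, and the test fields are corrected class by class. That argument needs $\beta>0$. It also needs bounded test fields, which is the origin of the exponent $\frac d{d-1}$. Our almost sure result uses no information on the clusters beyond their capacity. The test fields are built from Dirichlet eigenfunctions and estimated with the monotonicity formula of Alt, Caffarelli and Friedman [3]. Solutions of the divergence equation in arbitrary domains were found earlier in weighted Sobolev spaces [9]; for (1.1) we need them in the unweighted space $H_0^1$.

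## 2. Setting and main results

Let $D\subset\mathbb R^d$ be a bounded John domain. Thus there are $x_0\in D$ and $J\ge1$ such that every $x\in D$ is joined to $x_0$ by a curve $\Gamma\subset D$ with
$$
|x-y|\le J\operatorname{dist}(y,\partial D)\qquad\text{for all }y\in\Gamma. \tag{2.1}
$$
Lipschitz domains, and in particular domains star-shaped with respect to a ball, have this property. Some such condition is needed, since $p_{\mathsf h}$ may fail to be in $L^2$ when $D$ has an outward cusp. By (2.1), $\partial D$ has no density points, so $|\partial D|=0$.

Let $\{(z_i,\rho_i)\}$ be a stationary ergodic marked point process, with $\rho_i>0$ and with distinct centres forming a locally finite set $\Phi$. We assume only that
$$
m:=\mathbb E\sum_{z_i\in[0,1)^d}\rho_i^{d-2}<\infty, \tag{2.2}
$$
and set $\mu=C_dm$. In the Poisson case $m=\lambda\langle\rho^{d-2}\rangle$.

### 2.1. Notation

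We write $x_i=\varepsilon z_i$, $r_i=\varepsilon^{d/(d-2)}\rho_i$ and $B_i=\overline B_{r_i}(x_i)$. For a ball $B$, $tB$ is its concentric dilate. The $L^2$ norm is $\|\cdot\|$, and $L^2_0$ denotes functions of mean zero. Functions in $H^1_0$ are extended by zero and normed by $\|\nabla\cdot\|$. We use the same symbols for scalar and vector spaces, and put
$$
\mathcal A(\varphi,v)=\int_D\nabla\varphi:\nabla v+\mu\,\varphi\cdot v .
$$

Let $\dot H^1=\{v\in L^{2d/(d-2)}(\mathbb R^d):\nabla v\in L^2\}$, and let $\operatorname{Cap}$ be the corresponding harmonic capacity. The capacitary potential $U_K$ of a compact set $K$ equals $1$ quasi-everywhere on $K$ and satisfies $\|\nabla U_K\|^2=\operatorname{Cap}K$. It is the Newtonian potential of a positive measure on $K$ of mass $\operatorname{Cap}K$, and it is monotone and subadditive in $K$. For the holes,
$$
U_i(x):=U_{B_i}(x)=\min\{1,(r_i/|x-x_i|)^{d-2}\}.
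$$

For $f\in H^{-1}(D)$, let $u_\varepsilon$ be the weak solution of (1.1) among divergence-free fields in $H^1_0(D^\varepsilon)$. Let $p_\varepsilon\in L^2_{\rm loc}(D^\varepsilon)$ be any associated pressure. Then
$$
\|\nabla u_\varepsilon\|^2=\langle f,u_\varepsilon\rangle,\qquad \|\nabla p_\varepsilon\|_{H^{-1}(D^\varepsilon)}\le2\|f\|_{H^{-1}(D)}. \tag{2.3}
$$
Finally, $(u_{\mathsf h},p_{\mathsf h})\in H^1_0(D)\times L^2_0(D)$ is the unique solution of (1.3).

### 2.2. Main results

**Theorem 2.1.** *Assume (2.2). Almost surely there are compact sets $E^\varepsilon\supset H^\varepsilon$ with*
$$
\operatorname{Cap}(E^\varepsilon\setminus H^\varepsilon)\to0,
$$
*matrix fields $W_\varepsilon$ and vector fields $Q_\varepsilon$ such that the following holds for every $f\in H^{-1}(D)$. Define*
$$
\tilde p_\varepsilon=p_\varepsilon-\frac1{|D\setminus E^\varepsilon|}\int_{D\setminus E^\varepsilon}p_\varepsilon\ \text{ in }D\setminus E^\varepsilon,\qquad \tilde p_\varepsilon=0\ \text{ in }D\cap E^\varepsilon .
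$$

*(i) For $\varepsilon<\varepsilon_0(\omega)$ we have $\|\tilde p_\varepsilon\|\le C(d,D,m)\|f\|_{H^{-1}}$. Moreover $u_\varepsilon\rightharpoonup u_{\mathsf h}$ in $H^1_0(D)$, and*
$$
\tilde p_\varepsilon\rightharpoonup p_{\mathsf h}\ \text{ in }L^2(D),\qquad \tilde p_\varepsilon\to p_{\mathsf h}\ \text{ in }L^q(D)\ \text{ for }1\le q<2 .
$$

*(ii) We have $u_\varepsilon-(I-W_\varepsilon)u_{\mathsf h}\to0$ in $H_0^1(D)$ and $\tilde p_\varepsilon-p_{\mathsf h}+Q_\varepsilon\cdot u_{\mathsf h}\to0$ in $L^2(D)$.*

*(iii) We have*
$$
\|\tilde p_\varepsilon\|^2\to\|p_{\mathsf h}\|^2+\frac{\mu}{d-1}\|u_{\mathsf h}\|^2 .
$$

The sets $E^\varepsilon$ and the correctors are explicit; see (3.8) and (5.1).

**Theorem 2.2.** *Let $d=3$, let $D$ be of class $C^2$, and let $\Phi$ be a Poisson process with i.i.d. radii and $\langle\rho\rangle<\infty$. With probability tending to one, $D^\varepsilon$ is a connected Lipschitz domain. On this event take $p_\varepsilon\in L^2_0(D^\varepsilon)$ and extend it by zero to $D$; otherwise put $p_\varepsilon=0$. Then, for all $f\in H^{-1}(D)$, $g\in L^2(D)$ and $1\le q<2$,*
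$$
\int_Dp_\varepsilon g\to\int_Dp_{\mathsf h}g,\qquad \|p_\varepsilon-p_{\mathsf h}\|_{L^q(D)}\to0,\qquad \|p_\varepsilon\|^2\to\|p_{\mathsf h}\|^2+\frac\mu2\|u_{\mathsf h}\|^2
$$
*in probability.*

**Remark 2.3** (Sharpness). Condition (2.2) says exactly that $\mu$ is finite. The following two facts are proved in the Appendix.

(a) If $\mu u_{\mathsf h}\ne0$, no choice of sets with $\operatorname{Cap}(E^\varepsilon\setminus H^\varepsilon)\to0$ gives strong convergence in $L^2$, or a bound in $L^q$ with $q>2$.

(b) Theorem 2.1 is false with $E^\varepsilon=H^\varepsilon$, even for Poisson holes of equal radii in a ball of $\mathbb R^3$.

We do not decide whether Theorem 2.2 extends to $d\ge4$.

### 2.3. Proof of the main results

The theorems follow from three lemmas. The first replaces [12, Lemma 2.2].

**Lemma 2.4** (Pressure estimate). *Almost surely there are compact sets $E^\varepsilon\supset H^\varepsilon$ with $\operatorname{Cap}(E^\varepsilon\setminus H^\varepsilon)\to0$ and $|E^\varepsilon|\to0$ such that, for $\varepsilon<\varepsilon_0(\omega)$ and all $p\in L^2_{\rm loc}(D^\varepsilon)$,*
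$$
\inf_{c\in\mathbb R}\|p-c\|_{L^2(D\setminus E^\varepsilon)}\le C(d,D,m)\|\nabla p\|_{H^{-1}(D^\varepsilon)} .
$$

**Lemma 2.5** (Oscillating test functions). *Almost surely there are $W_\varepsilon$ and $Q_\varepsilon$ such that the following holds for small $\varepsilon$ and all $\varphi\in H^1_0(D)$, with $T_\varepsilon\varphi=(I-W_\varepsilon)\varphi$.*

*(H1) We have $\|\nabla T_\varepsilon\varphi\|+\|Q_\varepsilon\cdot\varphi\|\le C\|\nabla\varphi\|$. Moreover $T_\varepsilon\varphi\rightharpoonup\varphi$ in $H^1_0(D)$ and $Q_\varepsilon\cdot\varphi\to0$ in $L^1(D)$.*

*(H2) Uniformly over $v\in H^1_0(D^\varepsilon)$ with $\|\nabla v\|\le1$,*
$$
\int\nabla T_\varepsilon\varphi:\nabla v+\int(Q_\varepsilon\cdot\varphi)\operatorname{div}v-\mathcal A(\varphi,v)\to0 .
$$

*(H3) If $\varphi\in C_c^\infty(D)$, there are Lipschitz fields $\varphi_\varepsilon$, compactly supported in $D$ and vanishing on $E^\varepsilon$, with $\varphi_\varepsilon-T_\varepsilon\varphi\to0$ in $H^1_0(D)$ and $\operatorname{div}\varphi_\varepsilon\to\operatorname{div}\varphi$ in $L^2(D)$.*

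*(H4) We have $\|Q_\varepsilon\cdot\varphi\|^2\to\frac\mu{d-1}\|\varphi\|^2$. If $N^\varepsilon$ are measurable sets with $\operatorname{Cap}(N^\varepsilon\setminus H^\varepsilon)\to0$, then $\|Q_\varepsilon\cdot\varphi\|_{L^2(N^\varepsilon)}\to0$.*

**Lemma 2.6** (Bogovskii operator in three dimensions). *In the setting of Theorem 2.2, for every $\eta\in(0,1)$ there is $M_\eta$ such that, for small $\varepsilon$, the following holds with probability at least $1-C(D,m)\eta$. The set $D^\varepsilon$ is a connected Lipschitz domain, and every $g\in L^2_0(D^\varepsilon)$ equals $\operatorname{div}v$ for some $v\in H^1_0(D^\varepsilon)$ with $\|\nabla v\|\le M_\eta\|g\|$.*

*Proof of Theorem 2.1.* **Step 1: Weak convergence.** By (2.3) and Lemma 2.4, $u_\varepsilon$ is bounded in $H^1_0(D)$ and $\tilde p_\varepsilon$ satisfies the bound in (i). Let $(u^*,p^*)\in H^1_0(D)\times L^2_0(D)$ be a weak limit point.

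Let $\varphi\in C_c^\infty(D)$ and take $\varphi_\varepsilon$ from (H3). Apply the map $a\mapsto\operatorname{sign}(a)(|a|-t)_+$ to each component of $\varphi_\varepsilon$. The resulting fields have compact support in $D\setminus E^\varepsilon$, and they converge to $\varphi_\varepsilon$ in $H^1$ as $t\downarrow0$. Hence $\varphi_\varepsilon\in H^1_0(D^\varepsilon)$ and
$$
\int\nabla u_\varepsilon:\nabla\varphi_\varepsilon-\int\tilde p_\varepsilon\operatorname{div}\varphi_\varepsilon=\langle f,\varphi_\varepsilon\rangle .
$$
By (H3) and by (H2) with $v=u_\varepsilon$, the first integral is $\mathcal A(\varphi,u_\varepsilon)+o(1)$. In the limit,
$$
\mathcal A(\varphi,u^*)-\int p^*\operatorname{div}\varphi=\langle f,\varphi\rangle.
$$
Thus $(u^*,p^*)=(u_{\mathsf h},p_{\mathsf h})$, and the whole family converges weakly.

**Step 2: The velocity corrector.** For $\varphi\in C_c^\infty(D)$, use (H2) with $v=\varphi_\varepsilon$. Since $Q_\varepsilon\cdot\varphi\rightharpoonup0$ in $L^2$ and $\operatorname{div}\varphi_\varepsilon$ converges strongly, we get $\|\nabla T_\varepsilon\varphi\|^2\to\mathcal A(\varphi,\varphi)$. By (H1) and density this also holds for $\varphi=u_{\mathsf h}$.

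Both $\|\nabla u_\varepsilon\|^2$ and $\int\nabla T_\varepsilon u_{\mathsf h}:\nabla u_\varepsilon$ converge to $\mathcal A(u_{\mathsf h},u_{\mathsf h})$ as well, by (2.3) and (H2) respectively. Expanding the square gives $\|\nabla(u_\varepsilon-T_\varepsilon u_{\mathsf h})\|\to0$.

**Step 3: The pressure corrector.** Put $\pi_\varepsilon=p_\varepsilon-p_{\mathsf h}+Q_\varepsilon\cdot u_{\mathsf h}$. For $v\in C_c^\infty(D^\varepsilon)$, equations (1.1) and (1.3) together with (H2) give
$$
\begin{aligned}
\langle\nabla\pi_\varepsilon,v\rangle&=\mathcal A(u_{\mathsf h},v)-\int\nabla u_\varepsilon:\nabla v-\int(Q_\varepsilon\cdot u_{\mathsf h})\operatorname{div}v\\
&=\int\nabla(T_\varepsilon u_{\mathsf h}-u_\varepsilon):\nabla v+o(1)\|\nabla v\| .
\end{aligned}
$$
By Step 2,
$$
\|\nabla\pi_\varepsilon\|_{H^{-1}(D^\varepsilon)}\to0. \tag{2.4}
$$
Apply Lemma 2.4 to $\pi_\varepsilon$. The averages of $p_{\mathsf h}$ and $Q_\varepsilon\cdot u_{\mathsf h}$ over $D\setminus E^\varepsilon$ tend to zero. So do their norms in $L^2(D\cap E^\varepsilon)$, by (H4) and $|E^\varepsilon|\to0$. This proves (ii).

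By (H1), $Q_\varepsilon\cdot u_{\mathsf h}$ tends to zero weakly in $L^2$ and strongly in $L^q$ for $q<2$. The remaining part of (i) follows, and (H4) gives (iii). ∎

*Proof of Theorem 2.2.* On the event of Lemma 2.6, duality gives $\|p\|\le M_\eta\|\nabla p\|_{H^{-1}(D^\varepsilon)}$ for all $p\in L^2_0(D^\varepsilon)$. Since (2.4) holds almost surely, we may repeat the end of Step 3 with $H^\varepsilon$ in place of $E^\varepsilon$. It follows that each of the three errors in the theorem, multiplied by the indicator of this event, tends to zero almost surely. As $\eta$ is arbitrary, the errors tend to zero in probability. ∎

## 3. Proof of Lemma 2.4

### 3.1. Strategy for the proof

If two scalar functions $u$ and $h$ vanish on the boundary of a domain, then so do all components of
$$
w=u\nabla h-h\nabla u .
$$
The divergence of $w$ is $u\Delta h-h\Delta u$, which we can prescribe. Its curl is $2\nabla u\wedge\nabla h$. To bound $w$ in $H^1_0$ it is therefore enough to bound this product in $L^2$.

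We do so in Section 3.2, with $h$ the first Dirichlet eigenfunction and with a constant that does not depend on the regularity of the domain. The resulting test fields control the pressure wherever $h$ is bounded below, and this is the case where the capacitary potential of the holes is small (Section 3.3). Sections 3.4 and 3.5 show that, in the random setting, the remaining region consists of isolated annuli and a set of vanishing capacity.

### 3.2. A bilinear estimate

We use the Alt–Caffarelli–Friedman formula ([3, Lemma 5.1]; see also [6, Chapter 12]). Let $v_\pm\ge0$ be continuous and subharmonic in $B_r(X)\subset\mathbb R^n$, with $v_+v_-=0$ and $v_\pm(X)=0$. Then
$$
\Psi(t)=t^{-4}\prod_\pm\int_{B_t(X)}\frac{|\nabla v_\pm|^2}{|Y-X|^{n-2}}\,dY
$$
is nondecreasing on $(0,r)$.

Since $\Delta v_\pm^2\ge2|\nabla v_\pm|^2$, the Riesz representation bounds the two integrals at $t=r/2$ by $C\sup v_\pm^2$. If $v=v_+-v_-$ is $C^1$ near $X$, then $\Psi(0+)=c_n|\nabla v(X)|^4$. Hence
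$$
|\nabla v(X)|^2\le C_n\,r^{-2}\sup_{B_r(X)}v_+\ \sup_{B_r(X)}v_- . \tag{3.1}
$$

Let $\mathbb B$ be the open unit ball of $\mathbb R^d$. Let $\kappa_1<\kappa_2$ be its first two Dirichlet eigenvalues, and put $\bar\kappa=(\kappa_1+\kappa_2)/2$.

**Lemma 3.1.** *Let $\mathcal O\subset\mathbb B$ be a smooth connected open set, and let $L=-\Delta$ on $\mathcal O$ with Dirichlet conditions. Suppose that its first eigenvalue satisfies $\kappa\le\bar\kappa$. Let $h>0$ be the first eigenfunction, with $\|h\|=1$. Then $h\le C(d)$, and for all $g\in L^2(\mathcal O)$,*
$$
\|\nabla L^{-1}g\wedge\nabla h\|\le C(d)\|g\| .
$$

*Proof.* The Dirichlet heat kernel is dominated by the free one, so $h=e^\kappa e^{-L}h\le C$. By linearity we may assume $g\ge0$. Put
$$
u=L^{-1}g,\qquad Z[v]=\nabla v-\frac vh\nabla h.
$$
Then $\nabla u\wedge\nabla h=Z[u]\wedge\nabla h$.

**Step 1: A pointwise bound.** Let $u_t=e^{-t\sqrt L}g$. The function $(y,t)\mapsto u_t(y)$ is smooth on $\overline{\mathcal O}\times(0,\infty)$, harmonic, and zero on the lateral boundary. By subordination, $0\le u_t\le P_tg$, where $P_t$ is the Poisson semigroup of $\mathbb R^d$.

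Fix $x\in\mathcal O$ and $t>0$. Consider
$$
v(y,\tau)=u_\tau(y)-\frac{u_t(x)}{h(x)}\,h(y)\,e^{-\sqrt\kappa(\tau-t)},
$$
extended by zero for $y\notin\mathcal O$. This function is continuous on $\mathbb R^d\times(0,\infty)$ and harmonic wherever it is nonzero. Thus its positive and negative parts are subharmonic. Also $v(x,t)=0$ and $\nabla_yv(x,t)=Z[u_t](x)$.

On the ball of radius $\min\{t/2,1\}$ about $(x,t)$ we have
$$
v_+\le P_\tau g(y)\le CP_tg(x),\qquad v_-\le C\,\frac{u_t(x)}{h(x)}.
$$
The first bound uses Harnack's inequality in the half-space. Now (3.1), with $n=d+1$, yields
$$
t^2|Z[u_t](x)|^2\le C(1+t^2)\,P_tg(x)\,\frac{u_t(x)}{h(x)} .
$$
We have $u=\int_0^\infty t\,u_t\,dt$, with absolute convergence in $H^1_0(\mathcal O)$. The Cauchy–Schwarz inequality in $t$ therefore gives
$$
|Z[u]|^2\le C\,\Theta_1\,\frac{\Theta_2}h\quad\text{a.e. in }\mathcal O, \tag{3.2}
$$
where
$$
\Theta_1=\int_0^\infty P_tg\,dt=(-\Delta_{\mathbb R^d})^{-1/2}g,\qquad \Theta_2=\int_0^\infty(1+t^2)u_t\,dt=L^{-1/2}g+2L^{-3/2}g .
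$$
Here $\Theta_1\in\dot H^1$ and $\Theta_2\in H^1_0(\mathcal O)$. Since $L\ge\kappa_1$, we have $\|\nabla\Theta_1\|+\|\nabla\Theta_2\|\le C\|g\|$.

**Step 2: Integration.** For $\Theta\in C_c^\infty(\mathbb R^d)$, test $Lh=\kappa h$ with $h\Theta^2$. With Young's and Sobolev's inequalities this gives
$$
\int|\nabla h|^2\Theta^2\le2\kappa\int h^2\Theta^2+4\int h^2|\nabla\Theta|^2\le C\|\nabla\Theta\|^2 .
$$
For $\Theta\in C_c^\infty(\mathcal O)$, testing $-\Delta h\ge0$ with $\Theta^2/h$ gives the classical Hardy inequality
$$
\int\frac{|\nabla h|^2}{h^2}\Theta^2\le4\|\nabla\Theta\|^2 .
$$
By density these two estimates apply to $\Theta_1$ and $\Theta_2$ respectively. From (3.2) we conclude
$$
\int|\nabla h|^2|Z[u]|^2\le C\,\big\|\Theta_1\nabla h\big\|\,\Big\|\Theta_2\frac{\nabla h}h\Big\|\le C\|g\|^2 .\qquad∎
$$

### 3.3. The pressure where the capacitary potential is small

**Lemma 3.2.** *There are $\delta_0,\delta_1\in(0,1)$, depending only on $d$, with the following property. Let $B$ be an open ball of radius $r$, and let $K$ be compact with*
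$$
\operatorname{Cap}(K\cap\overline B)\le\delta_1r^{d-2}. \tag{3.3}
$$
*Put $G_B=\{x\in\frac12B\setminus K:\ U_{K\cap\overline B}(x)\le\delta_0\}$. Then $|\frac12B\setminus G_B|\le16^{-d}|B|$. If $p\in L^2_{\rm loc}(B\setminus K)$ and $\nabla p=\operatorname{div}F$ in $B\setminus K$ with $F\in L^2$, then for some constant $c$,*
$$
\|p-c\|_{L^2(G_B)}\le C(d)\|F\|_{L^2(B\setminus K)} .
$$

*Proof.* By scaling, assume $B=\mathbb B$ and $K\subset\overline{\mathbb B}$. Use $1-U_K$ times the first eigenfunction of $\mathbb B$ as a trial function. For small $\delta_1$ this shows that the first Dirichlet eigenvalue $\kappa$ of $\mathbb B\setminus K$ is less than $\bar\kappa$. Choose a component $\mathcal O$ of $\mathbb B\setminus K$ with first eigenvalue $\kappa$. Let $h$ be its positive normalized eigenfunction, extended by zero.

**Step 1: A weighted estimate.** Exhaust $\mathcal O$ by increasing smooth connected sets $\mathcal O_n\Subset\mathcal O$. Their first eigenvalues $\kappa^{(n)}$ converge to $\kappa$, so we may assume $\kappa^{(n)}\le\bar\kappa$. Their positive normalized eigenfunctions $h_n$ converge to $h$ in $L^2$. Their second eigenvalues are at least $\kappa_2$, by domain monotonicity.

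Let $g\perp h_n$ be a finite combination of eigenfunctions of $\mathcal O_n$, and let $u\perp h_n$ solve $(L-\kappa^{(n)})u=g$. Then $\|Lu\|\le\frac{\kappa_2}{\kappa_2-\bar\kappa}\|g\|$. The field $w=u\nabla h_n-h_n\nabla u$ is smooth on $\overline{\mathcal O_n}$ and zero on $\partial\mathcal O_n$. It satisfies
$$
\operatorname{div}w=h_ng,\qquad\partial_jw_k-\partial_kw_j=2(\partial_ju\,\partial_kh_n-\partial_ku\,\partial_jh_n).
$$
By Lemma 3.1,
$$
\|\nabla w\|^2=\|\operatorname{div}w\|^2+\sum_{j<k}\|\partial_jw_k-\partial_kw_j\|^2\le C\|g\|^2 .
$$
Hence $|\int p\,h_ng|=|\int F:\nabla w|\le C\|F\|\|g\|$. Such $g$ are dense in $h_n^\perp$, so
$$
\|h_n(p-c_n)\|\le C\|F\|,\qquad c_n=\int h_n^2p.
$$
Restricting this estimate to a fixed ball compactly contained in $\mathcal O$ shows that $c_n$ is bounded. Along a subsequence, Fatou's lemma gives
$$
\|h(p-c)\|\le C\|F\|. \tag{3.4}
$$

**Step 2: A lower bound for $h$.** Let $v\in H^1_0(\mathbb B)$ solve $-\Delta v=\kappa h$. Since $0\le h\le C$ and $\|h\|=1$, the integral of $h$ over $(1-\tau)\mathbb B$ is bounded below for some $\tau=\tau(d)>0$. The Green representation then gives
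$$
v\le C_1\ \text{ in }\mathbb B,\qquad v\ge c_1>0\ \text{ in }\tfrac12\mathbb B,
$$
with constants depending only on $d$.

The function $v-h-C_1U_K$ is harmonic in $\mathbb B\setminus K$, and its positive part lies in $H^1_0(\mathbb B\setminus K)$. Therefore $h\ge v-C_1U_K$. With $\delta_0=c_1/(2C_1)$ we get $h\ge c_1/2$ on $G_B$, and (3.4) gives the estimate for $p$.

Finally, Sobolev's inequality gives $|\{U_K>\delta_0\}|\le C\delta_1^{d/(d-2)}$. This yields the bound on $|\frac12B\setminus G_B|$ after decreasing $\delta_1$. ∎

We pass from balls to $D$ by a Whitney chain argument, as in [5].

**Lemma 3.3.** *There is $\delta=\delta(d,J)\in(0,1)$ with the following property. Let $\ell>0$, let $K$ be compact, and let $G\subset D\setminus K$ be measurable. Assume that*
$$
\operatorname{Cap}(K\cap\overline B_\ell(x))\le\delta\ell^{d-2}\ \text{ for }x\in D,\qquad U_{K\cap\overline B_\ell(x)}(x)\le\delta\ \text{ for }x\in G. \tag{3.5}
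$$
*Then, for all $p\in L^2_{\rm loc}(D\setminus K)$,*
$$
\inf_c\|p-c\|_{L^2(G)}\le C(d,D,\ell)\|\nabla p\|_{H^{-1}(D\setminus K)} .
$$

*Proof.* Write $\nabla p=\operatorname{div}F$ with $\|F\|=\|\nabla p\|_{H^{-1}(D\setminus K)}$, and extend $F$ by zero.

**Step 1: The covering.** The function $\varrho(y)=\frac12\min\{\operatorname{dist}(y,\partial D),\ell\}$ is $\frac12$-Lipschitz. Choose a maximal family of balls $\mathsf B_j=B_{\varrho_j}(y_j)$, with $y_j\in D$ and $\varrho_j=\varrho(y_j)$, such that the $\frac1{100}\mathsf B_j$ are disjoint. Then the $\frac18\mathsf B_j$ cover $D$, and the $\mathsf B_j\subset D$ have overlap at most $C(d)$.

Call $j,k$ neighbours if $\frac18\mathsf B_j$ and $\frac18\mathsf B_k$ meet. In that case $\varrho_k/\varrho_j\in[\frac{15}{17},\frac{17}{15}]$, and $\frac12\mathsf B_j\cap\frac12\mathsf B_k$ contains a ball of radius $\varrho_j/4$.

Call $j$ light if $\mathsf B_j$ satisfies (3.3). For light $j$, let $G_j$ and $c_j$ be given by Lemma 3.2, and put $a_j=|\mathsf B_j|^{-1/2}\|F\|_{L^2(\mathsf B_j)}$. Light neighbours satisfy $|G_j\cap G_k|\ge c|\mathsf B_j|$, and hence
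$$
|c_j-c_k|\le C(a_j+a_k). \tag{3.6}
$$

**Step 2: Chains starting in $G$ are light.** Fix $j_*$ with $x_0\in\frac18\mathsf B_{j_*}$. Let $x\in G$, and let $\Gamma$ be its curve from (2.1). There is a chain of distinct successive neighbours $j_0,\dots,j_n=j_*$ such that $x\in\frac18\mathsf B_{j_0}$ and each $\frac18\mathsf B_{j_l}$ meets $\Gamma$.

Let $j$ belong to this chain and put $t_j=\operatorname{dist}(y_j,\partial D)$. By (2.1), $\overline{\mathsf B}_j\subset\overline B_{3Jt_j}(x)$. There are two cases.

- If $3Jt_j\le\ell$, then $t_j=2\varrho_j$, and the second condition in (3.5) gives
$$
\delta\ge U_{K\cap\overline{\mathsf B}_j}(x)\ge c\,(6J\varrho_j)^{2-d}\operatorname{Cap}(K\cap\overline{\mathsf B}_j).
$$
- Otherwise $\ell\le6J\varrho_j$, and the first condition gives $\operatorname{Cap}(K\cap\overline{\mathsf B}_j)\le\delta(6J\varrho_j)^{d-2}$.

Thus $j$ is light if $\delta$ is small. In both cases $x\in M\mathsf B_j$, with $M=6J(1+\operatorname{diam}(D)/\ell)$. Since $\overline{\mathsf B}_{j_0}\subset\overline B_\ell(x)$, we also have $x\in G_{j_0}$ provided $\delta\le\delta_0$.

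**Step 3: Summation.** By (3.6), on $G$ we have
$$
|p-c_{j_*}|\le\sum_{j\text{ light}}|p-c_j|\mathbf 1_{G_j}+C\sum_{j\text{ light}}a_j\mathbf 1_{M\mathsf B_j}.
$$
The first sum has $L^2$ norm at most $C\|F\|$, by Lemma 3.2 and bounded overlap. For the second, let $\phi\ge0$ and let $\mathcal M$ be the Hardy–Littlewood maximal operator. Then
$$
\sum_ja_j\int_{M\mathsf B_j}\phi\le C\sum_ja_j\int_{\mathsf B_j}\mathcal M\phi\le C\Big(\sum_ja_j^2|\mathsf B_j|\Big)^{1/2}\|\phi\|\le C\|F\|\|\phi\| .\qquad∎
$$

### 3.4. Geometric properties of $H^\varepsilon$

As in [13], we split the holes into good and bad ones. Given $R\in\mathbb N$, put $s=\varepsilon/R$. A hole is *good* if
$$
\rho_i\le R,\qquad |x_i-x_j|\ge2s\ \text{ for all }j\ne i,\qquad B_s(x_i)\subset D .
$$
Let $\mathcal G$ be the set of good indices, and let $\mathcal B$ be the set of the other indices with $x_i\in D$. The balls $B_s(x_i)$, $i\in\mathcal G$, are disjoint, and
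$$
r_i^{d-2}\le R^{2d-2}s^d\qquad\text{for }i\in\mathcal G. \tag{3.7}
$$
A good hole is allowed to meet a large bad one.

**Lemma 3.4.** *Almost surely one can choose $R=R_\varepsilon\to\infty$, with $R_\varepsilon\le|\log\varepsilon|$, such that the following holds as $\varepsilon\to0$.*

*(a) $\sum_{\mathcal B}r_i^{d-2}\to0$, and $\sum_{\mathcal G}r_i^{d-2}\delta_{x_i}\to m\mathbf 1_D\,dx$ weakly as measures.*

*(b) $\sum_{\mathcal G}r_i^{d-2}|B_s|^{-1}\mathbf 1_{B_s(x_i)}\to m$ in $H^{-1}(D)$.*

*(c) For every $t>0$,*
$$
\limsup_{\varepsilon\to0}\ \sup_{x\in\mathbb R^d}\sum_{i\in\mathcal G,\ s\le|x-x_i|\le t}U_i(x)\le C(d)\,m\,t^2 .
$$

*Proof.* Let $\Phi_R$ consist of the $z_i$ with $\rho_i\le R$ that are at distance at least $2/R$ from all other centres. Let $m_R$ be the intensity of $\sum_{\Phi_R}\rho_i^{d-2}\delta_{z_i}$. By monotone convergence, $m_R\uparrow m$.

We use the ergodic theorem [8, Section 12.2] in the following form: a stationary ergodic random measure $\xi$ of finite intensity $a$ satisfies $\varepsilon^d\xi(\cdot/\varepsilon)\to a\,dx$ vaguely, almost surely. Recall that $r_i^{d-2}=\varepsilon^d\rho_i^{d-2}$ and $|\partial D|=0$. Thus, almost surely and for every fixed $R$,
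$$
\sum_{\mathcal G}r_i^{d-2}\delta_{x_i}\to m_R\mathbf 1_D\,dx,\qquad\sum_{\mathcal B}r_i^{d-2}\to(m-m_R)|D| .
$$
For fixed $R$ the function in (b) is bounded, by (3.7). It therefore converges to $m_R$ weakly in $L^2(D)$ and strongly in $H^{-1}(D)$.

Next, (c) holds for fixed $R$. Let $0<\tau<t$. By (3.7), the terms with $s\le|x-x_i|\le\tau$ contribute at most
$$
CR^{2d-2}\int_{B_{2\tau}(x)}|x-y|^{2-d}dy\le CR^{2d-2}\tau^2.
$$
The other terms contribute at most $\sum_{\mathcal G}r_i^{d-2}\phi(x-x_i)$, where $\phi$ is continuous, equals $|y|^{2-d}$ for $\tau\le|y|\le t$, and satisfies $0\le\phi\le|y|^{2-d}\mathbf 1_{|y|\le2t}$. By equicontinuity this sum converges uniformly in $x$, and its limit is at most $Cmt^2$. Now let $\tau\to0$.

A diagonal choice of $R_\varepsilon$, growing slowly enough, gives (a), (b), and (c) for rational $t$. Monotonicity in $t$ gives (c) for all $t$. ∎

We fix this choice of $R$ from now on. By (3.7), $\max_{\mathcal G}r_i/s\to0$.

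### 3.5. Conclusion of the proof of Lemma 2.4

**Step 1: The exceptional set.** With $\delta$ from Lemma 3.3, define
$$
V=\sum_{i\in\mathcal B}U_i,\qquad S^\varepsilon=\{V\ge\delta/4\},\qquad E^\varepsilon=H^\varepsilon\cup S^\varepsilon,\qquad\zeta_\varepsilon=\min\{1,4V/\delta\}. \tag{3.8}
$$
The compact set $S^\varepsilon$ contains the bad holes, and $\zeta_\varepsilon=1$ on it. The measure $-\Delta V$ is positive and has mass $C\sum_{\mathcal B}r_i^{d-2}$. Hence
$$
\|\nabla\zeta_\varepsilon\|^2=\frac4\delta\int\zeta_\varepsilon\,d(-\Delta V)\le\frac C\delta\sum_{\mathcal B}r_i^{d-2}\to0. \tag{3.9}
$$
So the capacity and the volume of $S^\varepsilon$ tend to zero. Since also $\sum_{\mathcal G}r_i^d\to0$, we obtain $\operatorname{Cap}(E^\varepsilon\setminus H^\varepsilon)\to0$ and $|E^\varepsilon|\to0$.

**Step 2: Away from the good holes.** Fix $\Lambda\ge2$ with $\Lambda^{2-d}\le\delta/4$, and let
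$$
G=\{x\in D:V(x)\le\delta/2\}\setminus\bigcup_{i\in\mathcal G}\Lambda B_i\ \subset D^\varepsilon .
$$
At most one good centre lies at distance less than $s$ from a given point. Subadditivity and Lemma 3.4 give, for fixed $\ell$ and uniformly in $x$,
$$
\operatorname{Cap}(H^\varepsilon\cap\overline B_\ell(x))\le Cm\ell^d+o(1).
$$
For $x\in G$ they also give
$$
U_{H^\varepsilon\cap\overline B_\ell(x)}(x)\le V(x)+\sum_{i\in\mathcal G,\ |x-x_i|\le2\ell}U_i(x)\le\frac\delta2+\frac\delta4+Cm\ell^2+o(1).
$$
Choose $\ell=\ell(d,J,m)$ small. Then (3.5) holds for small $\varepsilon$, and Lemma 3.3 gives a constant $c$ with
$$
\|p-c\|_{L^2(G)}\le C\|F\|.
$$
Here $\nabla p=\operatorname{div}F$ and $\|F\|=\|\nabla p\|_{H^{-1}(D^\varepsilon)}$.

**Step 3: Near the good holes.** Every point of $D\setminus(E^\varepsilon\cup G)$ lies in an annulus
$$
A_i=\{r_i<|x-x_i|<2\Lambda r_i\},\qquad i\in\mathcal G,
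$$
which contains a point where $V<\delta/4$. These annuli are disjoint for small $\varepsilon$.

All other centres are at distance at least $2s$ from $x_i$, and $r_i/s\to0$ uniformly. So, for small $\varepsilon$, each $U_j$ with $j\ne i$ varies by a factor of at most $2$ on $A_i$. Consequently $V\le\delta/2$ on $A_i$. It follows that $A_i\subset D^\varepsilon$ and $A_i\setminus\Lambda B_i\subset G$.

Nečas' inequality $\inf_{c'}\|p-c'\|\le C\|\nabla p\|_{H^{-1}}$ holds on an annulus and is invariant under scaling [10, Chapter III]. Since $|A_i\cap G|\ge\frac12|A_i|$, it gives
$$
\|p-c\|^2_{L^2(A_i)}\le C\|F\|^2_{L^2(A_i)}+C\|p-c\|^2_{L^2(A_i\cap G)} .
$$
Summing over these annuli and using Step 2 completes the proof. ∎

## 4. Proof of Lemma 2.6

In three dimensions, small holes may lie inside large ones, but with high probability no two of the spheres intersect. We can therefore correct a Bogovskii field in annuli, from the largest hole to the smallest, in the manner of [11, 12]. Under (2.2) we have no bound on the number of nested annuli, so we show instead that their total interaction is small. In this section $C$ depends only on $D$ and $m$.

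**Step 1: Probabilistic estimates.** For fixed $\theta>0$,
$$
\mathbb P(\max r_i>\theta)\le\lambda|D|\theta^{-1}\langle\rho\mathbf 1_{\rho>\theta\varepsilon^{-3}}\rangle\to0 .
$$
The same is then true for some deterministic $\theta=\theta_\varepsilon\to0$. We may thus restrict attention to holes with $r_i\le\theta$. The pairs $(x_i,r_i)$ form a Poisson process on $D\times(0,\theta]$ with intensity $dx\,N(dr)$, where $\int r\,N(dr)\le m$. Expectations below are computed with the Mecke formula [14, Chapter 4].

Put
$$
A_k=\{r_k<|x-x_k|<2r_k\},\qquad t_{kn}=\operatorname{dist}(x_n,\partial A_k),
$$
$$
\xi_k=\sum_{n:\ x_n\in A_k,\ t_{kn}>4r_n}r_n\,t_{kn}^{-3}\,\mathbf 1_{B_{t_{kn}/2}(x_n)} .
$$
Call $B_k$ a boundary hole if $\operatorname{dist}(x_k,\partial D)\le2r_k$. We claim that the following hold with probability at least $1-C\eta-o(1)$.

- (P1) $t_{kn}>4r_n$ whenever $k\ne n$ and $r_n\le r_k$.
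- (P2) There are at most $1/\eta$ boundary holes, and each satisfies $|\operatorname{dist}(x_k,\partial D)-r_k|\ge\eta r_k$.
- (P3) $\sum_{k\ne n}r_kr_n|x_k-x_n|^{-2}\le1/\eta$.
- (P4) $\sum_k\|\xi_k\|_{L^{3/2}}\le\theta^{1/6}$.

The expected number of pairs violating (P1) is at most $C\iint r^2r'\,N(dr)N(dr')\le C\theta$. The expected number of boundary holes is at most $C$, and the expected number violating the inequality in (P2) is at most $C\eta$. The sum in (P3) has expectation at most $C$, because $|x|^{-2}$ is locally integrable in $\mathbb R^3$.

For (P4), condition on $(x_k,r_k)$ and write $\xi_k(y)=\sum_nb_n$. If $b_n\ne0$, then $t_{kn}$ is comparable to $\operatorname{dist}(y,\partial A_k)$. This gives $\mathbb E\xi_k(y)\le C\mathbf 1_{A_k}(y)$. Moreover,
$$
\Big(\sum_n b_n\Big)^{3/2}\le\sum_n b_n^{3/2}+\sum_nb_n\Big(\sum_{l\ne n}b_l\Big)^{1/2}.
$$
By the Mecke formula and Jensen's inequality, the last sum has expectation at most $(\mathbb E\xi_k(y))^{3/2}$. Integrating in $y$, we find
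$$
\mathbb E\int\xi_k^{3/2}\le Cr_k^2\int\!\!\int_{4r}^\infty(r/t)^{3/2}\,dt\,N(dr)+Cr_k^3\le Cr_k^2 .
$$
Thus $\mathbb E\sum_k\|\xi_k\|_{L^{3/2}}\le C\int r^{4/3}N(dr)\le C\theta^{1/3}$. Markov's inequality now proves the claim.

**Step 2: Geometry.** Assume (P1)–(P4). If $k\neq n$ and $r_n\le r_k$, then $4B_n$ lies inside $B_k$, inside $A_k$, or outside $2B_k$. Discard the holes that are contained in another one. This does not change $H^\varepsilon$, and the remaining holes are disjoint. By (P2), for small $\varepsilon$ their spheres meet $\partial D$ transversally or not at all. So $D^\varepsilon$ has Lipschitz boundary.

Put $[v]_k^2=\int_{B_k}|\nabla v|^2+r_k^{-2}|v|^2$. Consider the functionals $v\mapsto r_k^{1/2}|B_k|^{-1}\int_{B_k}v$ on $\dot H^1$. Their Gram matrix has constant diagonal. By Newton's theorem, its off-diagonal entries are $(r_kr_n)^{1/2}/(4\pi|x_k-x_n|)$. Its norm is therefore at most $C\eta^{-1/2}$, by (P3). With Poincaré's inequality on each ball we obtain
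$$
\sum_k[v]_k^2\le C_\eta\|\nabla v\|^2\qquad\text{for }v\in\dot H^1. \tag{4.1}
$$

**Step 3: Boundary holes.** Extend $g\in L^2_0(D^\varepsilon)$ by zero. Choose $v\in H^1_0(D)$ with $\operatorname{div}v=g$ and $\|\nabla v\|\le C\|g\|$.

For a boundary hole let $Y_k=\{x\in D:r_k<|x-x_k|<3r_k\}$. After rescaling and rotation, $Y_k$ is a $C^1$-small perturbation of
$$
\{1<|y|<3,\ y_3>-t\},\qquad t\in[0,1-\eta]\cup[1+\eta,2].
$$
These sets are connected and their faces meet uniformly transversally. For small $\varepsilon$ the $Y_k$ are therefore John domains with a constant depending only on $\eta$. By [1], $\operatorname{div}:H^1_0(Y_k)\to L^2_0(Y_k)$ has a right inverse of norm at most $C_\eta$.

Let $\chi$ be a cut-off that equals $1$ on $B_k$ and is supported in $2B_k$, with $|\nabla\chi|\le C/r_k$. Since $g=0$ on $B_k$, the function $\operatorname{div}(\chi v)$ has mean zero on $Y_k$. Solve $\operatorname{div}b=\operatorname{div}(\chi v)$ with $b\in H^1_0(Y_k)$, and replace $v$ by $v-\chi v+b$. The new field has divergence $g$, vanishes on $B_k$, and is unchanged outside $3B_k$. By Hölder's and Sobolev's inequalities, its norm has grown by a factor of at most $C_\eta$.

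We do this for all boundary holes, in decreasing order of size. By Step 2, no correction affects an earlier hole. After at most $1/\eta$ corrections we obtain $v_0\in H^1_0(D)$, vanishing on the boundary holes, with $\operatorname{div}v_0=g$ and $\|\nabla v_0\|\le C_\eta\|g\|$.

**Step 4: Interior holes.** Number the other holes $k=1,2,\dots$ in decreasing order of size, and set $v_k=v_{k-1}-\psi_k$. Here $\psi_k\in H^1(\mathbb R^3)$ equals $v_{k-1}$ on $B_k$, vanishes outside $2B_k$, and solves the homogeneous Stokes equations in $A_k$. The flux condition holds because $g=0$ on $B_k$. By the standard estimate in an annulus [10, Chapter IV] and scaling,
$$
\operatorname{div}\psi_k=0,\qquad\|\nabla\psi_k\|\le Ca_k,\qquad\text{where }a_k:=[v_{k-1}]_k .
$$

The ball $2B_k\subset D$ meets no other hole of larger or equal radius. Nor does it meet a smaller boundary hole $B_n$: since $4B_n\not\subset D$, the ball $4B_n$ lies outside $2B_k$. Hence the final field $v_0-\sum_k\psi_k$ belongs to $H^1_0(D^\varepsilon)$ and has divergence $g$.

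Let $n>k$. Then $2B_n$ is either disjoint from $2B_k$ or contained in $A_k$. In the second case $\psi_n$ is an admissible test field for the Stokes equations solved by $\psi_k$. So the $\psi_k$ are mutually orthogonal in $H^1_0(D)$, and
$$
\Big\|\nabla\sum_k\psi_k\Big\|^2\le C\sum_ka_k^2. \tag{4.2}
$$
In the second case we also have $B_n\subset B_{t_{kn}/4}(x_n)$. As $\psi_k$ is biharmonic in $A_k$, interior estimates give
$$
[\psi_k]_n^2\le Cr_nt_{kn}^{-3}\int_{B_{t_{kn}/2}(x_n)}|\psi_k|^2.
$$
Therefore
$$
\sum_{n>k}[\psi_k]_n^2\le C\int\xi_k|\psi_k|^2\le C\|\xi_k\|_{L^{3/2}}\|\psi_k\|_{L^6}^2\le C\|\xi_k\|_{L^{3/2}}\,a_k^2 .
$$
Now $a_n\le[v_0]_n+\sum_{k<n}[\psi_k]_n$. Minkowski's inequality, (4.1) and (P4) give
$$
\|a\|_{\ell^2}\le C_\eta\|g\|+C\sum_k\|\xi_k\|_{L^{3/2}}^{1/2}\,a_k\le C_\eta\|g\|+C\theta^{1/12}\|a\|_{\ell^2}.
$$
For small $\varepsilon$ the last term can be absorbed, and (4.2) yields the required bound.

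Finally, the divergence of a field in $H^1_0(D^\varepsilon)$ has integral zero on each component. Since every $g\in L^2_0(D^\varepsilon)$ is attained, $D^\varepsilon$ is connected. ∎

## 5. Appendix

*Proof of Lemma 2.5.* The construction is a variant of Allaire's [2]. For $|x|>1$ let
$$
w^k=\frac d{2(d-1)}\Big(\frac{e_k}{|x|^{d-2}}+(d-2)\frac{(x\cdot e_k)x}{|x|^d}\Big)+\frac{d-2}{2(d-1)}\nabla\frac{x\cdot e_k}{|x|^d},\qquad q^k=\frac{d(d-2)}{d-1}\,\frac{x\cdot e_k}{|x|^d},
$$
and set $w^k=e_k$, $q^k=0$ for $|x|\le1$. This is the Stokes flow of a translating ball. The field $w^k$ is continuous and divergence-free, and $-\Delta w^k+\nabla q^k$ is a measure on the unit sphere with total mass $C_de_k$. Direct integration gives
$$
\int q^kq^l=\frac{C_d}{d-1}\,\delta_{kl}.
$$

Let $\chi\in C_c^\infty(\mathbb B;[0,1])$ equal $1$ on $\frac12\mathbb B$. The columns of $W_\varepsilon$ and the components of $Q_\varepsilon$ are
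$$
W^k_\varepsilon=\sum_{i\in\mathcal G}\chi\Big(\frac{x-x_i}s\Big)w^k\Big(\frac{x-x_i}{r_i}\Big),\qquad Q^k_\varepsilon=\sum_{i\in\mathcal G}\chi\Big(\frac{x-x_i}s\Big)\frac1{r_i}\,q^k\Big(\frac{x-x_i}{r_i}\Big). \tag{5.1}
$$
The decay of $w^k$ and $q^k$, together with (3.7), gives
$$
|W_\varepsilon|\le C,\qquad\|W_\varepsilon\|_{L^1}+\|\nabla W_\varepsilon\|_{L^1}+\|Q_\varepsilon\|_{L^1}\le Cs,\qquad|\operatorname{div}W^k_\varepsilon|\le CR^{2d-2}s\to0. \tag{5.2}
$$

*A trace inequality.* We have $|\nabla W_\varepsilon|^2+|Q_\varepsilon|^2\le C\sigma$, where
$$
\sigma=\sum_{\mathcal G}r_i^{2d-4}|x-x_i|^{2-2d}\,\mathbf 1_{r_i<|x-x_i|<s}.
$$
By Newton's theorem, the potential $\mathcal U=(-\Delta)^{-1}\sigma$ is at most $C\sum_{\mathcal G}U_i$. This is uniformly bounded, by Lemma 3.4(a) and (c). Testing $-\Delta\mathcal U=\sigma$ with $v^2/\mathcal U$ gives $\int\sigma v^2/\mathcal U\le\|\nabla v\|^2$. Hence
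$$
\int(|\nabla W_\varepsilon|^2+|Q_\varepsilon|^2)\,v^2\le C\|\nabla v\|^2\qquad\text{for }v\in\dot H^1. \tag{5.3}
$$
This proves the bound in (H1). By density, it now suffices to prove the remaining assertions for $\varphi\in C_c^\infty(D)$. The convergences in (H1) then follow from (5.2).

*Proof of (H2).* Outside the good holes we have
$$
-\Delta W^k_\varepsilon+\nabla Q^k_\varepsilon=-\gamma^k_\varepsilon,
$$
where $\gamma^k_\varepsilon$ collects the terms containing derivatives of the cut-offs. On $B_s(x_i)$,
$$
|\gamma^k_\varepsilon|\le Cr_i^{d-2}s^{-d}\le CR^{2d-2},\qquad\int_{B_s(x_i)}\gamma^k_\varepsilon=C_d\,r_i^{d-2}e_k .
$$
The identity holds because $-\Delta W^k_\varepsilon+\nabla Q^k_\varepsilon$, including its measure on $\partial B_i$, has total mass zero in $B_s(x_i)$.

By Poincaré's inequality, replacing $\gamma^k_\varepsilon$ by its average on each $B_s(x_i)$ changes it by at most $CR^{2d-2}s$ in $H^{-1}(D)$. Lemma 3.4(b) therefore gives $\gamma^k_\varepsilon\to\mu e_k$ in $H^{-1}(D)$.

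Let $v\in H^1_0(D^\varepsilon)$. Test the equation for $W_\varepsilon^k$ with $\varphi_kv$ and sum over $k$:
$$
\int\varphi_k\nabla W^k_\varepsilon:\nabla v-\int(Q_\varepsilon\cdot\varphi)\operatorname{div}v=-\int\varphi_k\gamma^k_\varepsilon\cdot v-\int(\nabla W^k_\varepsilon-Q^k_\varepsilon I):(v\otimes\nabla\varphi_k).
$$
By (5.2) and (5.3), $\nabla W_\varepsilon$ and $Q_\varepsilon$ tend to zero weakly in $L^2(D)$, hence strongly in $H^{-1}(D)$. So the right-hand side equals $-\mu\int\varphi\cdot v+o(1)\|\nabla v\|$. Since $\nabla T_\varepsilon\varphi=\nabla\varphi-\varphi_k\nabla W^k_\varepsilon+o(1)$ in $L^2$, (H2) follows.

*Proof of (H3).* Take $\varphi_\varepsilon=(1-\zeta_\varepsilon)T_\varepsilon\varphi$. It vanishes on the good holes and on $S^\varepsilon$, hence on $E^\varepsilon$. By (5.2), (5.3) and (3.9),
$$
\|\nabla(\zeta_\varepsilon T_\varepsilon\varphi)\|\le C_\varphi\|\nabla\zeta_\varepsilon\|\to0.
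$$
Moreover $\operatorname{div}T_\varepsilon\varphi\to\operatorname{div}\varphi$ in $L^2$, by (5.2).

*Proof of (H4).* Since $s\to0$ and $r_i/s\to0$, we have, uniformly in $i\in\mathcal G$,
$$
\int_{B_s(x_i)}(Q_\varepsilon\cdot\varphi)^2=r_i^{d-2}\Big(\frac{C_d}{d-1}|\varphi(x_i)|^2+o(1)\Big).
$$
Summing and using Lemma 3.4(a) gives the first assertion.

For the second, note that $Q_\varepsilon=0$ on the good holes, and that the rest of $N^\varepsilon$ has vanishing capacity. Choose $v_\varepsilon\ge1$ on that set with $\|\nabla v_\varepsilon\|\to0$, and apply (5.3). ∎

*Proof of Remark 2.3.* (a) Let $N^\varepsilon\supset H^\varepsilon$ satisfy $\operatorname{Cap}(N^\varepsilon\setminus H^\varepsilon)\to0$, and put $X^\varepsilon=D\setminus(E^\varepsilon\cup N^\varepsilon)$. Then $|D\setminus X^\varepsilon|\to0$. By Theorem 2.1(ii) and (H4),
$$
\|\tilde p_\varepsilon-p_{\mathsf h}\|^2_{L^2(X^\varepsilon)}\to\frac\mu{d-1}\|u_{\mathsf h}\|^2>0,
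$$
while $\tilde p_\varepsilon\to p_{\mathsf h}$ in measure. By Vitali's theorem, $|\tilde p_\varepsilon|^2\mathbf 1_{X^\varepsilon}$ is not uniformly integrable. Adding constants to $\tilde p_\varepsilon$ cannot change this. Both strong $L^2$ convergence and an $L^q$ bound with $q>2$ are therefore impossible.

(b) Let $D=\mathbb B\subset\mathbb R^3$, let $\Phi$ be Poisson, and let $\rho_i=1$. Almost surely, infinitely many $z_i$ are at distance at least $1$ from all other centres. For these, define $\varepsilon_i\to0$ by $\varepsilon_i|z_i|+\varepsilon_i^3=1$. At $\varepsilon=\varepsilon_i$ the hole $B_i$ touches $\partial D$ at a point $y$. For $|z_i|$ large, no other hole contains $y$.

We now use the classical obstruction at a cusp. Near $y$ the fluid region is connected, and its thickness at distance $t=|x-y|$ is comparable to $t^2$. Hence $\|t^{-2}v\|\le C_i\|\nabla v\|$ for $v\in H^1_0(D^{\varepsilon_i})$. The function $p=t^{-2}$ satisfies
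$$
\int_{D^{\varepsilon_i}} t^4|\nabla p|^2<\infty,\qquad\int_{D^{\varepsilon_i}} p^2=\infty.
$$
So $\nabla p$ is the limit of $\nabla\min\{p,n\}$ in $H^{-1}(D^{\varepsilon_i})$, and it annihilates divergence-free fields. Extend $\nabla p$ to some $f\in H^{-1}(D)$. For this $f$ the velocity vanishes, and no associated pressure is square integrable.

The forces that admit a pressure in $L^2(D^{\varepsilon_i})$ thus form a proper subspace of $H^{-1}(D)$. This subspace is the union over $n$ of the closed sets on which some pressure has norm at most $n$, so it is meagre. By Baire's theorem there is a single $f$, depending on the realization, such that $p_{\varepsilon_i}\notin L^2(D^{\varepsilon_i})$ along the whole sequence. ∎
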